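\documentclass{amsart}
\usepackage{amssymb}

\title[Hall-Littlewood polynomials and coin tossing]{Hall-Littlewood Polynomials, Alcove Walks, and Coin Tossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hall-Littlewood polynomials, alcove walks, Schwer's formula, the Haglund-Haiman-Loehr formula, compression.}
\subjclass[2020]{Primary 05E05. Secondary 20C08, 33D52, 60C05.}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cinv}{cinv}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\pc}{\mathrm{pos}}
\newcommand{\nc}{\mathrm{neg}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fb}{\overline{\mathcal{F}}}

\numberwithin{equation}{section}
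\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
The Hall-Littlewood polynomials of type $A$ can be expanded over alcove walks, by Ram's version of Schwer's formula, or over fillings of a Young diagram, by the Haglund-Haiman-Loehr formula. Lenart proved that, for a regular weight, the first expansion compresses to the second: the terms of the walks which determine a given filling add up to the term of that filling. We give a short proof of this theorem. Up to a power of $t$ determined by the filling, the term of a walk is its probability in a coin tossing experiment, and each new entry of the resulting random filling is the maximum of a random set. The probability of a filling is therefore a product over cells, from which the inversion statistic is read off. We also give a short proof of the formula of Lenart and Lubovsky for partitions with repeated parts.
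\end{abstract}

\maketitle

\section{Introduction}

The Hall-Littlewood polynomials $P_\lambda(X;t)$ are symmetric polynomials which reduce to Schur polynomials at $t=0$ and to monomial symmetric polynomials at $t=1$. They describe the Hall algebra, the characters of the finite general linear groups, and the spherical functions on $p$-adic groups \cite{mac}. The last interpretation extends them to all finite root systems.

Two of their monomial expansions concern us here. Schwer \cite{sch} found one that is valid in every type, and Ram \cite{ram} recast it as a sum over positively folded alcove walks, objects which come from the work of Gaussent and Littelmann \cite{gl1} and of Lenart and Postnikov \cite{lp}. The other expansion, specific to type $A$, is the case $q=0$ of a formula of Haglund, Haiman and Loehr (HHL) for Macdonald polynomials \cite{hhl}. It is a sum over fillings of a Young diagram, weighted by an inversion statistic.

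Lenart \cite{len} connected the two. He attached a filling to each alcove walk and proved that, when $\lambda$ is regular, each fiber of this map sums to a single HHL term. In an appendix written with Lubovsky, he obtained an HHL-type formula for arbitrary $\lambda$. Compression was also carried out in types $B$ and $C$ \cite{lenbc}, and for the Ram-Yip formula for Macdonald polynomials \cite{lenmac}, with a different alcove path and different fillings. Guo and Ram \cite{gr} reformulated the latter in terms of the double affine Hecke algebra; they point out that the proof of their key recursion is essentially the one in \cite{lenmac}. A coarser compression of Schwer's formula, which in type $A$ gives Macdonald's sum over semistandard tableaux, is studied in \cite{gl2,klo,bha}.

In this paper we give a short, elementary proof of the compression theorem of \cite{len}. We generate a random alcove walk by tossing one coin for each step, and make two observations.
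\begin{itemize}
\item The term of a walk in Schwer's formula is its probability, multiplied by a power of $t$ which is constant on each fiber.
\item Each new entry of the random filling is the maximum of its right neighbor and of the available letters whose coins show heads.
\end{itemize}
The sum over a fiber is then the probability of an event, which we compute one cell at a time. This replaces the inductive evaluations of sums over Bruhat chains in \cite[Propositions 5.2 and 5.3]{len}, the rearrangement of inversions in \cite[Propositions 5.4 and 5.5]{len}, and the separate determination of the image of the filling map. The weight of a walk, found in \cite[Section 4]{len} by tracking the levels of all reflected hyperplanes, is obtained here by noting that the reflections belonging to one column have a common fixed point. For repeated parts, a braid relation takes the place of the bijection of Lenart and Lubovsky. The proof of the compression theorem uses no outside results.

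Several ingredients have earlier sources. Cutting a walk at the rightmost column and reading the part to its left backward is the plan followed in \cite{len}, and Lemma~\ref{max} below is our substitute for Proposition~5.3 there. Lemma~\ref{length} is a type $A$ form of the count of crossings and folds used in \cite{gl1,sch,ram}. Its proof writes a translation as a rotation followed by adjacent transpositions, in the manner of \cite{gr}. The interpretation of Hecke algebra multiplication as coin tossing appears in the work of Diaconis and Ram \cite{dr} and of Bufetov \cite{buf}, and similar geometric probabilities govern Martin's multiline queues \cite{mar}. Our contribution is to use this interpretation to evaluate the fibers of the filling map.

\section{Preliminaries}

This section fixes the notation. The definitions are those of \cite{len}, stated for type $A$ only.

\subsection{Roots and permutations}

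Fix $n\ge2$, and let $[n]:=\{1,\ldots,n\}$. A permutation $u\in S_n$ is viewed as the word $u(1)\ldots u(n)$, and $u[a,b]$ is the subword $u(a)\ldots u(b)$. The number of inversions of a word $y$ is $\ell(y)$. The group $S_n$ acts on $\R^n$ by $u\varepsilon_i=\varepsilon_{u(i)}$. For $a<b$, the symbol $(a,b)$ stands both for the root $\varepsilon_a-\varepsilon_b$ and for the corresponding transposition; we put $s_p:=(p,p+1)$. Right multiplication of $u$ by $(a,b)$ exchanges the entries in positions $a$ and $b$. It lowers $u$ in the Bruhat order exactly when $u(a)>u(b)$.

Throughout, $\lambda=(\lambda_1\ge\ldots\ge\lambda_n=0)$ is a non-zero partition. Let $d:=\lambda_1$, and let $k_1\ge\ldots\ge k_d$ be the parts of the conjugate partition. Thus $\lambda=\omega_{k_1}+\ldots+\omega_{k_d}$, where $\omega_k:=\varepsilon_1+\ldots+\varepsilon_k$. The stabilizer $W_\lambda$ of $\lambda$ in $S_n$ is generated by the $s_p$ with $p\notin\{k_1,\ldots,k_d\}$. The set $S_n^\lambda$ of minimal representatives of $S_n/W_\lambda$ consists of the $u$ with $u(p)<u(p+1)$ for all such $p$. We call $\lambda$ \emph{regular} if it has $n-1$ distinct non-zero parts; in this case $S_n^\lambda=S_n$ and $k_1=n-1$.

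\subsection{Alcove walks}

For $1\le k<n$, let $\Gamma(k)$ be the sequence of roots formed by concatenating the \emph{rows}
\[(i,n),\ (i,n-1),\ \ldots,\ (i,k+1)\qquad\text{for } i=1,2,\ldots,k\,.\]
Put $\Gamma_j:=\Gamma(k_j)$ and $\Gamma:=\Gamma_d\ldots\Gamma_1=(\beta_1,\beta_2,\ldots)$. This is a $\lambda$-chain, that is, it lists the directions of the walls crossed by a shortest path from the fundamental alcove to its translate by $\lambda$ \cite{lp}. The $p$-th wall is the hyperplane
\[\langle\,\cdot\,,\beta_p\rangle=l_p\,,\qquad l_p:=|\{q\le p\::\:\beta_q=\beta_p\}|\,,\]
and $\widehat r_p$ denotes the affine reflection in it.

A subsequence $T$ of $\Gamma$ is always understood to be given by its set of positions $p_1<\ldots<p_s$. It factors as $T=T_d\ldots T_1$, with $T_j$ taken from $\Gamma_j$. We use the same letters for the corresponding products of transpositions, and define
\[|T|:=s\,,\qquad \mu(T):=\widehat r_{p_1}\ldots\widehat r_{p_s}(\lambda)\,.\]

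\begin{definition}
A sequence of transpositions is \emph{descending from} $w\in S_n$ if, when its terms are applied to $w$ on the right one after another, each of them lowers the current permutation. A \emph{descending pair} $(w,T)$ consists of $w\in S_n$ and a subsequence $T$ of $\Gamma$ descending from $w$. The pair is \emph{admissible} if moreover $w\in S_n^\lambda$. The set of admissible pairs is $\A(\lambda)$.
\end{definition}

Admissible pairs encode the positively folded alcove walks, with $T$ recording the folds. For any descending pair, let
\[\wt(w,T):=t^{\frac12(\ell(w)+\ell(wT)-|T|)}\,(1-t)^{|T|}\,.\]
The formula of Schwer and Ram, in the notation of \cite[Section 2.2]{len}, is the following.

\begin{theorem}[\cite{ram,sch}]\label{schwer}
We have
\[P_\lambda(X;t)=\sum_{(w,T)\in\A(\lambda)}\wt(w,T)\,x^{w(\mu(T))}\,.\]
\end{theorem}

In \cite{len} weights are taken modulo $(1,\ldots,1)$. We keep them in $\Z^n$, which is harmless because all our monomials have degree $|\lambda|$.

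\subsection{The inversion statistic}

The cells of $\lambda$ are the pairs $(i,j)$ with $1\le j\le d$ and $1\le i\le k_j$. Rows are numbered downward and columns from right to left, so the \emph{first column} is the rightmost one. In the \emph{reading order}, the columns are taken from left to right and each is read downward. For a cell $c=(i,j)$, let
\[\Att(c):=\{(r,j)\::\:i<r\le k_j\}\cup\{(r,j-1)\::\:1\le r<i\}\,,\]
the second set being omitted if $j=1$. These are the cells which attack $c$ and come after it in the reading order.

A \emph{filling} is a map $\sigma$ from the cells to $[n]$, and its content is $\ct(\sigma):=\sum_c\varepsilon_{\sigma(c)}$.

\begin{definition}\label{deff}
The set $\F(\lambda,n)$ consists of the fillings $\sigma$ such that, for every cell $c=(i,j)$,
\begin{equation}\label{cond}
\sigma(c)\notin\sigma(\Att(c))\,,\qquad\text{and}\qquad\sigma(i,j)\ge\sigma(i,j-1)\ \text{ if } j\ge2\,.
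\end{equation}
The number of cells for which this inequality is strict is $\des(\sigma)$. We also let
\[\inv_\sigma(c):=|\{c'\in\Att(c)\::\:\sigma(c')>\sigma(c)\}|\,,\qquad\inv(\sigma):=\sum_c\inv_\sigma(c)\,,\]
and, with $n(\lambda):=\sum_i(i-1)\lambda_i$,
\begin{equation}\label{cinv}
\cinv(\sigma):=n(\lambda)-\inv(\sigma)=\sum_{c=(i,j)}\bigl(i-1-\inv_\sigma(c)\bigr)\,.
\end{equation}
\end{definition}

For regular $\lambda$, the HHL formula reads
\begin{equation}\label{hhl}
P_\lambda(X;t)=\sum_{\sigma\in\F(\lambda,n)}t^{\cinv(\sigma)}(1-t)^{\des(\sigma)}\,x^{\ct(\sigma)}\,.
\end{equation}
We will not assume it, since it follows from Theorems \ref{schwer} and \ref{main}.

\section{The compression phenomenon}

\subsection{The filling map}

For $w\in S_n$ and a subsequence $T$ of $\Gamma$, set
\[\pi_j=\pi_j(w,T):=wT_d\ldots T_{j+1}\qquad(0\le j\le d)\,.\]
Thus $\pi_d=w$ and $\pi_0=wT$, and $T_j$ leads from $\pi_j$ to $\pi_{j-1}$.

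\begin{definition}
The filling $f(w,T)$ has the entry $\pi_j(i)$ in the cell $(i,j)$.
\end{definition}

The next statement is \cite[Proposition 3.6]{len}. We prove it in Section~\ref{pfweight}.

\begin{proposition}\label{weight}
For all $w$ and $T$, we have $w(\mu(T))=\ct(f(w,T))$.
\end{proposition}

\subsection{Compressing Schwer's formula}

Here is the main theorem of \cite{len}. In it, $f$ is restricted to $\A(\lambda)$.

\begin{theorem}[{\cite[Theorem 3.8]{len}}]\label{main}
Let $\lambda$ be regular. The image of $f$ is $\F(\lambda,n)$. For $\sigma\in\F(\lambda,n)$, every $(w,T)\in f^{-1}(\sigma)$ satisfies $x^{w(\mu(T))}=x^{\ct(\sigma)}$, and
\[\sum_{(w,T)\in f^{-1}(\sigma)}t^{\frac12(\ell(w)+\ell(wT)-|T|)}\,(1-t)^{|T|}=t^{\cinv(\sigma)}\,(1-t)^{\des(\sigma)}\,.\]
\end{theorem}

\begin{example}\label{ex}
Let $n=3$ and $\lambda=(2,1,0)$, so $\Gamma=((1,3),(1,2)\mid(1,3),(2,3))$. The filling
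\[\sigma=\begin{array}{cc}3&1\\&2\end{array}\]
has $\cinv(\sigma)=0$ and $\des(\sigma)=1$. Its fiber has two elements, both with $T_1$ empty: $w=312$ with $T_2=((1,3),(1,2))$, and $w=321$ with $T_2=((1,3))$. They contribute $(1-t)^2+t(1-t)=1-t$.
\end{example}

It takes no extra effort to prove a statement valid for every $\lambda$. We do so in Section~\ref{pfmain}.

\begin{theorem}\label{general}
Let $\lambda$ be arbitrary, let $\pi\in S_n$, and let $\sigma$ be a filling with first column $\pi[1,k_1]$. Denote by $\D(\pi,\sigma)$ the set of descending pairs with $\pi_1(w,T)=\pi$ and $f(w,T)=\sigma$. This set is non-empty if and only if $\sigma\in\F(\lambda,n)$, and then
\begin{equation}\label{compress}
\sum_{(w,T)\in\D(\pi,\sigma)}\wt(w,T)=t^{\cinv(\sigma)+\ell(\pi[k_1+1,n])}\,(1-t)^{\des(\sigma)}\,.
\end{equation}
\end{theorem}

Theorem~\ref{main} follows at once. For regular $\lambda$ every descending pair is admissible, and a first column with $k_1=n-1$ distinct entries extends to a unique permutation $\pi$. Hence $f^{-1}(\sigma)=\D(\pi,\sigma)$ and $\ell(\pi[k_1+1,n])=0$. The assertion about monomials is Proposition~\ref{weight}.

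\section{The proof of Proposition \ref{weight}}\label{pfweight}

Let $\nu_j:=\omega_{k_j}+\ldots+\omega_{k_d}$, so that $\nu_1=\lambda$ and $\nu_{d+1}=0$. A positive root $\beta$ occurs $\langle\omega_k,\beta\rangle\in\{0,1\}$ times in $\Gamma(k)$. So if position $p$ lies in $\Gamma_j$, then $l_p=\langle\nu_j,\beta_p\rangle$, which means that $\widehat r_p$ fixes $\nu_j$. The product of the affine reflections coming from $T_j$ is therefore the map
\[\nu_j+y\;\longmapsto\;\nu_j+T_jy=\nu_{j+1}+(\omega_{k_j}+T_jy)\,.\]
Applying these maps to $\lambda=\nu_1+0$ for $j=1,\ldots,d$ in turn gives $\mu(T)=\sum_jT_d\ldots T_{j+1}\,\omega_{k_j}$. Hence $w(\mu(T))=\sum_j\pi_j\,\omega_{k_j}$, and the $j$-th summand is the content of column $j$ of $f(w,T)$.\qed

\section{The proof of Theorem \ref{general}}\label{pfmain}

We begin by expressing a change of length as a number of steps. Let $u\in S_n$, let $S$ be a subsequence of $\Gamma(k)$, and let $v:=uS$. Go through $\Gamma(k)$ while keeping a current permutation $z$, which starts at $u$ and is multiplied by each root of $S$ when that root is reached. The roots in $S$ are \emph{folds}. A root $(i,m)$ not in $S$ is a \emph{positive crossing} if $z(i)<z(m)$, and a \emph{negative crossing} otherwise. Let $\pc$ and $\nc$ be the numbers of these, and put
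\[N_k(u):=|\{(i,m)\::\:i\le k<m,\ u(i)>u(m)\}|\,.\]

\begin{lemma}\label{length}
We have
\begin{align}
\tfrac12\bigl(\ell(v)-\ell(u)-|S|\bigr)&=\nc-N_k(u)\,,\label{fwd}\\
\tfrac12\bigl(\ell(u)-\ell(v)-|S|\bigr)&=\pc+\sum_{i=1}^k\bigl(i-1-n+u(i)\bigr)\,.\label{bwd}
\end{align}
\end{lemma}

\begin{proof}
List the positions in the order $k+1,\ldots,n,1,\ldots,k$. Slide $1$ to the left past $n,n-1,\ldots,k+1$, then do the same with $2$, and so on up to $k$. The successive pairs of neighbors exchanged are the roots of $\Gamma(k)$, in order, and the final list is $1,\ldots,n$. At each moment, let $y$ be the word obtained by reading the entries of $z$ in the order of the list.

At a fold, two positions change places and so do their entries, so $y$ does not change. At a crossing $(i,m)$, the adjacent letters $z(m)\,z(i)$ of $y$ become $z(i)\,z(m)$. This raises $\ell(y)$ by $1$ if the crossing is negative, and lowers it by $1$ if it is positive. At the start $y=u[k+1,n]\,u[1,k]$, which has $\ell(u)+k(n-k)-2N_k(u)$ inversions, and at the end $y=v$. Thus
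\[\ell(v)-\ell(u)=k(n-k)-2N_k(u)+\nc-\pc\,.\]
Since $k(n-k)=\pc+\nc+|S|$, we get (\ref{fwd}), and we find that the left side of (\ref{bwd}) is $\pc-(k(n-k)-N_k(u))$. Finally, $k(n-k)-N_k(u)$ counts the pairs $i\le k<m$ with $u(i)<u(m)$, so it equals $\sum_{i\le k}(n-u(i))-\binom k2$.
\end{proof}

Both sides of (\ref{compress}) are Laurent polynomials in $t$, so we may assume that $0<t<1$. For each position of $\Gamma$, toss an independent coin which shows heads with probability $1-t$. We use the coins to grow a random pair $(w,T)$ in both directions from $\pi$.
\begin{itemize}
\item \emph{Forward.} Start from $z=\pi$ and read $\Gamma_1$ from left to right. Fold at the root $(i,m)$, that is, put it in $T$ and exchange $z(i)$ with $z(m)$, if its coin shows heads and $z(i)>z(m)$.
\item \emph{Backward.} Start again from $z=\pi$ and read $\Gamma_d\ldots\Gamma_2$ from right to left. Fold at $(i,m)$ if its coin shows heads and $z(i)<z(m)$. Let $w$ be the last value of $z$.
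\end{itemize}
The possible outcomes are precisely the descending pairs with $\pi_1(w,T)=\pi$. A given one occurs if and only if the coins show heads at its folds, and tails at its negative crossings in $\Gamma_1$ and at its positive crossings in $\Gamma_2,\ldots,\Gamma_d$. Therefore
\begin{equation}\label{prob}
\Prob(w,T)=t^{\nc_1+\pc_2+\ldots+\pc_d}\,(1-t)^{|T|}\,,
\end{equation}
where the subscript $j$ refers to the crossings in $\Gamma_j$.

\begin{lemma}\label{max}
Suppose that, when the backward reading reaches row $i$ of $\Gamma(k)$, position $i$ holds $b$ and the positions $k+1,\ldots,n$ hold the set $R$, in any order. The probability that position $i$ holds $a$ at the end of this row is
\[t^{|\{r\in R\,:\,r>a\}|}\cdot
\begin{cases}1&\text{if } a=b\,,\\ 1-t&\text{if } a>b \text{ and } a\in R\,,\\ 0&\text{otherwise.}\end{cases}\]
\end{lemma}

\begin{proof}
The roots $(i,k+1),\ldots,(i,n)$ compare the entry in position $i$ with each element of $R$ once. The entry is replaced when that element is larger and its coin shows heads. So the final entry is the maximum of $b$ and of the elements of $R$ whose coins show heads. In the first two cases, this maximum is $a$ if and only if all elements of $R$ above $a$ get tails and, when $a\ne b$, the element $a$ gets heads. In the third case it cannot be $a$.
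\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{general}}]
Let $(w,T)\in\D(\pi,\sigma)$. The exponent of $t$ in $\wt(w,T)$ can be written as
\[\ell(\pi)+\tfrac12\bigl(\ell(\pi_0)-\ell(\pi_1)-|T_1|\bigr)+\sum_{j=2}^d\tfrac12\bigl(\ell(\pi_j)-\ell(\pi_{j-1})-|T_j|\bigr)\,.\]
Apply (\ref{fwd}) to the second term and (\ref{bwd}) to the terms of the sum, and compare with (\ref{prob}). Since $\ell(\pi)-N_{k_1}(\pi)=\ell(\pi[1,k_1])+\ell(\pi[k_1+1,n])$, we obtain $\wt(w,T)=t^e\Prob(w,T)$, where
\[e:=\ell(\pi[1,k_1])+\ell(\pi[k_1+1,n])+\sum_{c=(i,j),\;j\ge2}\bigl(i-1-n+\sigma(c)\bigr)\,.\]
This number depends only on $\pi$ and $\sigma$. Hence
\begin{equation}\label{event}
\sum_{(w,T)\in\D(\pi,\sigma)}\wt(w,T)=t^e\,\Prob\bigl(f(w,T)=\sigma\bigr)\,.
\end{equation}

The first column of the random filling is $\pi[1,k_1]$. The backward reading produces the other entries in reverse reading order, with row $i$ of $\Gamma_j$ deciding the cell $c=(i,j)$. Suppose that all entries produced before this one agree with $\sigma$. Then, at the start of this row, the positions $1,\ldots,k_j$ hold
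\[\sigma(1,j-1),\ \ldots,\ \sigma(i,j-1),\ \sigma(i+1,j),\ \ldots,\ \sigma(k_j,j)\,.\]
In other words, position $i$ holds $b=\sigma(i,j-1)$, the other $k_j-1$ positions hold $\sigma(\Att(c))$, and $R$ is the rest of $[n]$. By Lemma~\ref{max}, the entry $\sigma(c)$ can occur if and only if (\ref{cond}) holds at $c$. If it does, then $R$ has $n-\sigma(c)-\inv_\sigma(c)$ elements above $\sigma(c)$. So, whatever the earlier coins were, $\sigma(c)$ occurs with probability
\[t^{n-\sigma(c)-\inv_\sigma(c)}\cdot\begin{cases}1&\text{if }\sigma(i,j)=\sigma(i,j-1)\,,\\1-t&\text{if }\sigma(i,j)>\sigma(i,j-1)\,.\end{cases}\]

Condition (\ref{cond}) holds automatically in the first column, and every outcome has positive probability. It follows that $\D(\pi,\sigma)$ is non-empty exactly when $\sigma\in\F(\lambda,n)$. In that case, multiplying the above probabilities shows that (\ref{event}) equals $(1-t)^{\des(\sigma)}$ times $t$ to the power
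\[\ell(\pi[1,k_1])+\ell(\pi[k_1+1,n])+\sum_{c=(i,j),\;j\ge2}\bigl(i-1-\inv_\sigma(c)\bigr)\,.\]
The first term equals $\binom{k_1}2-\sum_i\inv_\sigma(i,1)$, which is the contribution of the first column to (\ref{cinv}). So the exponent is $\cinv(\sigma)+\ell(\pi[k_1+1,n])$.
\end{proof}

In Example~\ref{ex} we have $\pi=123$ and $e=0$. The filling occurs when the coin of the letter $3$ shows heads, and the two pairs in the fiber correspond to the two sides of the coin of the letter $2$.

\section{Appendix: Partitions with repeated parts}

Let $\Fb(\lambda,n)$ be the set of $\sigma\in\F(\lambda,n)$ such that $\sigma(p,1)<\sigma(p+1,1)$ whenever $\lambda_p=\lambda_{p+1}>0$. The second main result of \cite{len}, due to Lenart and Lubovsky, extends (\ref{hhl}) as follows.

\begin{theorem}[{\cite[Theorem 6.2]{len}}]\label{repeated}
For every $\lambda$, we have
\[P_\lambda(X;t)=\sum_{\sigma\in\Fb(\lambda,n)}t^{\cinv(\sigma)}(1-t)^{\des(\sigma)}\,x^{\ct(\sigma)}\,.\]
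\end{theorem}

Theorem~\ref{schwer} requires $w\in S_n^\lambda$ and leaves $\pi_1$ free, whereas Theorem~\ref{general} fixes $\pi_1$ and leaves $w$ free. We will move the restriction from $w$ to $\pi_1$ by means of a commutation relation.

\subsection{A commutation relation}

Consider the Hecke algebra of $S_n$ over the ring $\Z[t^{\pm1},x_1,\ldots,x_n]$; see \cite[Chapter 7]{hum}. It has a basis $\{H_u\}_{u\in S_n}$, with $H_uH_v=H_{uv}$ when $\ell(uv)=\ell(u)+\ell(v)$, and $H_{s_p}^2=(t-1)H_{s_p}+t$. Put
\[[u]:=t^{-\ell(u)}H_u\,,\qquad g_p:=tH_{s_p}^{-1}=H_{s_p}+1-t\,.\]
The $g_p$ satisfy the braid relations, and
\begin{equation}\label{gp}
[u]\,g_p=\begin{cases}t\,[us_p]+(1-t)\,[u]&\text{if } u(p)<u(p+1)\,,\\ [us_p]&\text{if } u(p)>u(p+1)\,.\end{cases}
\end{equation}
We write linear operators on the right, and identify an element of the algebra with right multiplication by it. Define the operator $B_k$ by
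\[[u]\,B_k:=x^{u\omega_k}\sum_St^{\frac12(\ell(uS)-\ell(u)-|S|)}\,(1-t)^{|S|}\,[uS]\,,\]
where $S$ ranges over the subsequences of $\Gamma(k)$ descending from $u$. Also let $\theta_k(u):=t^{-N_k(u)}x^{u\omega_k}$, and note that $\theta_k(us_p)=\theta_k(u)$ for $p\ne k$.

The first part of the next lemma is a form of the standard fact that, in the affine Hecke algebra, $X^{\omega_k}$ commutes with the generators fixing $\omega_k$; compare \cite[Section 3]{bha}.

\begin{lemma}\label{commute}
The operator $B_k$ commutes with $g_p$ for $p\ne k$. The coefficients of $[u]B_k$ in the basis $\{[v]\}$ add up to $\theta_k(u)$.
\end{lemma}

\begin{proof}
By (\ref{fwd}), the term of $S$ in $[u]B_k$ is $\theta_k(u)\,t^{\nc}(1-t)^{|S|}[uS]$. Follow the word $y$ from the proof of Lemma~\ref{length}. It starts as $u\gamma$, where $\gamma$ is the permutation with word $k+1,\ldots,n,1,\ldots,k$, and each step acts on two adjacent letters. If they are in increasing order, they are either exchanged (a negative crossing, with factor $t$) or kept (a fold, with factor $1-t$). If they are in decreasing order, they are exchanged with factor $1$. This is the rule (\ref{gp}). Hence $B_k=\rho\,G$, where $[u]\rho:=\theta_k(u)[u\gamma]$ and $G$ is the product of the $g_q$ along a word for $\gamma^{-1}$. That word has $k(n-k)=\ell(\gamma^{-1})$ letters, so it is reduced. The second assertion follows, because (\ref{gp}) preserves the sum of the coefficients.

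For $p\ne k$, let $p':=\gamma^{-1}(p)$. Then $\gamma^{-1}(p+1)=p'+1$, so (\ref{gp}) gives $g_p\,\rho=\rho\,g_{p'}$. Moreover, $s_{p'}\gamma^{-1}=\gamma^{-1}s_p$, and this permutation has length $\ell(\gamma^{-1})+1$. Any two of its reduced words are related by braid moves, so $g_{p'}G=Gg_p$. Thus $g_pB_k=\rho\,g_{p'}G=B_kg_p$.
\end{proof}

\subsection{The proof of Theorem \ref{repeated}}

For $Y\subseteq S_n$, let $h_Y:=\sum_{w\in Y}H_w$. Let $Z_Y(\pi)$ be the sum of $\wt(w,T)\,x^{\ct(f(w,T))}$ over the descending pairs with $w\in Y$ and $\pi_1(w,T)=\pi$. Put $B:=B_{k_d}\ldots B_{k_2}$. The exponent of $t$ in $\wt(w,T)$ is
\[\ell(w)+\sum_{j=1}^d\tfrac12\bigl(\ell(\pi_{j-1})-\ell(\pi_j)-|T_j|\bigr)\,,\]
and $H_w=t^{\ell(w)}[w]$. Summing over $T_1$ by Lemma~\ref{commute}, we get
\begin{equation}\label{coef}
Z_Y(\pi)=\theta_{k_1}(\pi)\cdot\bigl(\text{the coefficient of $[\pi]$ in $h_YB$}\bigr)\,.
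\end{equation}

Let $\eta:=h_{W_\lambda}$. Every permutation is uniquely a product $uv$ with $u\in S_n^\lambda$ and $v\in W_\lambda$, and then $H_{uv}=H_uH_v$. Also $H_v\eta=t^{\ell(v)}\eta$ for $v\in W_\lambda$. Consequently
\[h_{S_n}=h_{S_n^\lambda}\,\eta\,,\qquad[\pi]\,\eta=\sum_{v\in W_\lambda}t^{\ell(v)}[uv]\quad\text{for } u\in S_n^\lambda,\ \pi\in uW_\lambda\,.\]
The element $\eta$ is a polynomial in the $g_p$ with $p\notin\{k_1,\ldots,k_d\}$. By Lemma~\ref{commute} it commutes with $B$, so $h_{S_n}B=(h_{S_n^\lambda}B)\,\eta$. Now compare the coefficients of $[uv]$ and use (\ref{coef}). Since $\theta_{k_1}$ is constant on $uW_\lambda$, we obtain
\begin{equation}\label{transfer}
Z_{S_n}(uv)=t^{\ell(v)}\sum_{\pi\in uW_\lambda}Z_{S_n^\lambda}(\pi)\qquad(u\in S_n^\lambda,\ v\in W_\lambda)\,.
\end{equation}

Take $v$ to be the identity and sum over $u\in S_n^\lambda$. The right side becomes $P_\lambda(X;t)$, by Theorem~\ref{schwer} and Proposition~\ref{weight}. On the left side, $\ell(u[k_1+1,n])=0$, and $u[1,k_1]$ runs once through the first columns allowed in $\Fb(\lambda,n)$. By Theorem~\ref{general}, the left side is the sum in Theorem~\ref{repeated}.\qed

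\begin{remark}
Let $m_i$ be the multiplicity of $i$ in $\lambda$. Sum (\ref{transfer}) over all $u\in S_n^\lambda$ and over those $v\in W_\lambda$ which fix $k_1+1,\ldots,n$. Then $uv$ runs through the permutations increasing on the last $n-k_1$ positions, and Theorem~\ref{general} gives
\[\sum_{\sigma\in\F(\lambda,n)}t^{\cinv(\sigma)}(1-t)^{\des(\sigma)}\,x^{\ct(\sigma)}=P_\lambda(X;t)\prod_{i\ge1}\prod_{r=1}^{m_i}\frac{1-t^r}{1-t}\,.\]
After multiplication by $(1-t)^{k_1}$, this is the HHL formula for the Hall-Littlewood polynomial $Q_\lambda(X;t)$. A derivation linking that formula to Theorem~\ref{repeated} is asked for in \cite[Section 6.1]{len}. The link provided by (\ref{transfer}) is that reordering the first column of the fillings in $\Fb(\lambda,n)$ by $v$, and summing over all completions in $\F(\lambda,n)$, multiplies the total by $t^{\ell(v)}$. Related identities for fillings in the two-parameter setting are proved by probabilistic bijections in \cite{dm}.
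\end{remark}

\end{document}
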